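\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OF}{\mathcal{O}_F}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\tr}{tr}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newtheorem{Main}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}[Lem]{Remark}

\begin{document}
\title{Integral Realisations of Kummer-Chern-Eisenstein Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
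\maketitle

\begin{abstract}
We determine Caspar's Kummer-Chern-Eisenstein extension with integral coefficients. For every totally real field and every level, its lattice comes from an explicit one-motive, away from $2$ and the orders of the elliptic elements. For Hilbert modular surfaces of full level we determine the whole Eisenstein component of $H^2(S,\Z_l)$ as a Galois and Hecke module, congruent cusp forms included, for all such primes $l$ not dividing the class number. It is the Asai representation of the universal flat deformation of a Kummer module, with one Tate line removed. With compact supports, the Kummer extension is accompanied by an unramified extension with group $K_2(\OF)\otimes\Z_l$.

\emph{Classification:} 11F41, 11F80, 11F33, 14G35, 11R70
\end{abstract}

\section*{Introduction}

Let $F$ be a totally real field of degree $r\ge2$ and $\Sigma$ the set of its real embeddings. Let $\Gamma\subset\PGL_2(F)^+$ be commensurable with $\PSL_2(\OF)$, and let $S=\Gamma\backslash\mathfrak H^\Sigma$ be the Hilbert modular variety. If $r=2$ we view $F$ inside $\R$ and write $\chi$ for its quadratic character, $h$ for its class number and $\varepsilon>1$ for the generator of its totally positive units.

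For $r=2$, narrow class number one and full level, Caspar \cite{Cas} found in $H^2(S,\Q(1))$ an extension of $\Q(-1)$ by $\Q(0)\chi$. The top comes from the boundary and the bottom from Chern classes. He proved that its realisations are those of the Kummer motive of $\varepsilon^{-1/(2\zeta_F(-1))}$. Wildeshaus \cite{Wi} constructed this extension in Voevodsky's category. Davidescu and Scholl \cite{DS}, and independently Silliman \cite{Si}, computed the corresponding extension in $H^{2r-2}(S)$ for all $r$.

These descriptions have rational coefficients. If $l$ divides $\zeta_F(-1)$, then Caspar's exponent is not $l$-integral, and the cusp forms cannot be split off from $H^2(S,\Z_l)$. Our aim is to find the integral Galois module, especially at these primes.

We begin with the lattice in the known extension. Let $\Lambda$ be obtained from $\Z$ by inverting the orders of the torsion elements of $\Gamma$. Let $\eta_\tau\in H^2(S,\Lambda(1))$ be the Chern class of the line bundle spanned by $dz_\tau$. The stabiliser $\Gamma_s$ of a cusp $s$ consists of maps $z\mapsto uz+b$, where $u$ runs through a group $U_s$ of totally positive units. Put $Y=\bigoplus_sU_s$, and let $X\subset Y$ be the image of $\ker(\bigoplus_s\Gamma_s^{\rm ab}\to\Gamma^{\rm ab})$. Consider the one-motive
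\[
M=[X\to\mathbb G_m^\Sigma],\qquad (u_s)_s\mapsto\Big(\prod_s\tau(u_s)\Big)_{\tau\in\Sigma}.
\]
Its realisation $T(M)$ is an extension of $X$ by $\Z(1)^\Sigma$.

\begin{Main}\label{T1}
There is a morphism of mixed Hodge structures
\[
\phi:H^{2r-2}(S,\Lambda(r))\longrightarrow T(M)\otimes\Lambda
\]
whose cokernel is killed by $4$. Its kernel is the torsion subgroup if $r>2$, and the group of rationally cuspidal classes if $r=2$. Over a sufficiently large number field, $\phi\otimes\Z_l$ is Galois equivariant for every prime $l\notin\Lambda^*$. The class $2\pi i\prod_{\sigma\ne\tau}\eta_\sigma$ goes to $\pm e(\Gamma)$ times the $\tau$-th basis vector of $\Z(1)^\Sigma$, where $e(\Gamma)$ is the Euler characteristic of $\Gamma$.
\end{Main}

So integrally the extension class is given by the units themselves. Caspar's exponent appears when one uses the Chern classes as a basis, since $e(\PSL_2(\OF))=2\zeta_F(-1)$.

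For the main result let $r=2$, and let $S/\Q$ be the Shimura surface of full level for $\PGL_2/F$. For narrow class number one this is the surface of \cite{Cas}, with its quotient singularities left unresolved. We assume
\begin{equation}\label{hyp}
l\ge5,\qquad l\nmid h,\qquad l\neq5\ \text{ if }F=\Q(\sqrt5).\tag{$*$}
\end{equation}
Let $I$ be the ideal generated by the Hecke operators $T_\p-1-N\p$, $\p\nmid l$, and let $\m=(l,I)$. Put
\[
H_c=H^2_c(S\times\overline\Q,\Z_l(1))_\m,\qquad H=H^2(S\times\overline\Q,\Z_l(1))_\m ,
\]
and let $\T$ be the $\Z_l$-algebra generated by these $T_\p$ on $H_c$.

Let $\alpha$ be the cyclotomic character. The Kummer module $V_0$ of $\varepsilon$ is the representation $\left(\begin{smallmatrix}\alpha&\kappa\\0&\chi\end{smallmatrix}\right)$ of $G_\Q=\Gal(\overline\Q/\Q)$, where $\kappa$ is the Kummer cocycle. Let $V$, over the ring $R$, be the universal deformation of the $G_F$-module $V_0/lV_0$ which is unramified outside $l$, finite flat above $l$, and of determinant $\alpha$. Let $W=\As(V)(-1)$, where $\As$ is tensor induction from $G_F$ to $G_\Q$. The module $W$ is free of rank four over $R$, and is defined in terms of $F$ and $l$ alone.

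\begin{Main}\label{T2}
Assume \eqref{hyp}. Then $R=\T$ is a complete intersection, and $V$ extends to $G_\Q$ in such a way that $W=\T\oplus\Sym^2V(-1)$. The module $W$ has a natural submodule $\Z_l(1)$ and a natural quotient $\Z_l(-1)$, both killed by $I$, and there are isomorphisms of $\T[G_\Q]$-modules
\[
H_c\simeq\ker\big(W\to\Z_l(-1)\big),\qquad H\simeq W/\Z_l(1).
\]
Under them, the map $H_c\to H$ is induced by the identity of $W$.
\end{Main}

Reduction modulo $I$ gives the integral Kummer-Chern-Eisenstein modules together with their torsion. Put $\mathcal K=K_2(\OF)\otimes\Z_l$, regarded as a trivial Galois module.

\begin{Main}\label{T3}
Assume \eqref{hyp}. Then $I/I^2\simeq\mathcal K$ in $\T$, and
\[
H/IH\simeq\Z_l\oplus\frac{\Sym^2V_0(-1)}{\zeta_F(-1)\,\Z_l(1)},\qquad H_c/IH_c\simeq\Z_l\oplus\widetilde V_0,
\]
where $\widetilde V_0$ is an extension
\[
0\to\Z_l(1)\oplus\mathcal K(-1)\to\widetilde V_0\to\Z_l\chi\to0 .
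\]
The first component of its class is the Kummer class of $\varepsilon$. The second component $\gamma$ is universal: the map $\varphi\mapsto\varphi\circ\gamma$ identifies $\Hom(\mathcal K,\Q_l/\Z_l)$ with the group of classes in $H^1(G_F,\Q_l/\Z_l(-1))$ that are unramified everywhere and trivial above $l$.
\end{Main}

In particular the Galois action on $H_c/IH_c$ produces an unramified abelian extension of $F(\mu_{l^\infty})$ with group $\mathcal K$.

We add three consequences. For a closed algebraic curve $C\subset S(\C)$ let $\deg_iC$ be its intersection number with the lift $\widetilde\eta_i$ of $\eta_i$ defined in Section \ref{lb}. For complete $C$ this is the degree of the $i$-th line bundle on $C$.

\begin{Main}\label{T4}
Assume \eqref{hyp}.
\begin{enumerate}
\item Every cusp form occurring in $H$ is a base change from $\Q$. Such forms exist if and only if $l\mid\zeta_F(-1)$.
\item The classes in $H$ killed by $I$ have image exactly $\zeta_F(-1)\Z_l(-1)$ in the cohomology $\Z_l(-1)$ of the boundary.
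\item For every curve $C$ one has $\deg_1C\equiv\deg_2C \pmod{\zeta_F(-1)\Z_l}$.
\end{enumerate}
\end{Main}

Theorem \ref{T1} combines Caspar's idea of restricting line bundles to the boundary, also used in \cite{DS} and \cite{Si}, with Deligne's theorem on central extensions \cite{De2}. Our treatment of $R$ follows Ribet \cite{Ri} and Skinner and Wiles \cite{SW}, who applied the numerical criterion at an Eisenstein point; see also \cite{Cal} and \cite{BK}. The equality $R=\T$ is thus of a familiar kind. The new point is the identification of the cohomology. The self-intersection of the Chern classes supplies the congruence module needed for Diamond's freeness criterion, and the integral Kummer class then fixes the rest of the lattice. For integral cohomology at non-Eisenstein ideals see \cite{Dim} and \cite{CT}. The appearance of $K_2$ has analogues for modular curves \cite{Sh} and Bianchi groups \cite{CV}, and universal unramified extensions occur in the stable homology of Siegel modular varieties \cite{FGV}. Remark \ref{scope} states what remains open.

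\section{The Kummer-Chern-Eisenstein Lattice}

In this section $F$ and $\Gamma$ are arbitrary, as in Theorem \ref{T1}.

\subsection{Hilbert Modular Varieties}

By Serre \cite{Se}, every subgroup of finite index in $\SL_2(\OF)$ is a congruence subgroup, and $\Gamma^{\rm ab}$ is finite. The variety $S$ has a canonical model over $\overline\Q\subset\C$. The orders of the stabilisers of points are invertible in $\Lambda$. Hence $H^*(S,\Lambda)=H^*(\Gamma,\Lambda)$, and Poincar\'e duality holds over $\Lambda$.

The Borel-Serre boundary $\partial S$ is the disjoint union of classifying spaces of the groups $\Gamma_s$. Each $\Gamma_s$ is an extension of $U_s$ by a lattice $\mathfrak b_s\subset F$. Therefore $H^1(\partial S,\Lambda)=\Hom(Y,\Lambda)$, and we have an exact sequence
\[
0\to\Hom(Y,\Q(1))\xrightarrow{\ \delta\ }H^2_c(S,\Q(1))\to H^2_!(S,\Q(1))\to0 .
\]
By Harder \cite{Ha} (see also \cite[\S\S1--2]{DS}),
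\begin{equation}\label{harder}
H^2_!(S,\Q(1))=\bigoplus_\tau\Q\,\eta_\tau\oplus H^2_{\rm cusp}.
\end{equation}
The last summand vanishes for $r>2$ and is orthogonal to the $\eta_\tau$ for $r=2$.

\subsection{The Line Bundles and their Chern Classes}\label{lb}

Let $L_\tau$ be the orbifold line bundle spanned by $dz_\tau$. Near a cusp, moved to $\infty$, it has the nowhere vanishing smooth section $dz_\tau/\mathrm{Im}\,z_\tau$. The Chern class relative to this trivialisation is a lift $\widetilde\eta_\tau\in H^2_c(S,\Lambda(1))$ of $\eta_\tau$. The connection form of the section is bounded for the invariant metric, and $S$ has finite volume. So by Stokes' theorem the following products are the integrals of the invariant Chern forms, and the Gauss-Bonnet formula gives
\begin{equation}\label{GB}
\Big(\prod_{\sigma\ne\tau}\eta_\sigma\Big)\cup\widetilde\eta_{\tau'}=
\begin{cases}(-1)^re(\Gamma),&\tau'=\tau,\\0,&\tau'\ne\tau.\end{cases}
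\end{equation}

\begin{Lem}\label{prim}
The image of the map $H_2(\Gamma,\Z)\to\Z^\Sigma$ given by the classes $c_1(L_\tau)/2\pi i$ contains $4\Z^\Sigma$.
\end{Lem}

\begin{proof}
Let $\widetilde\Gamma$ be the inverse image of $\Gamma$ in the universal cover of $\PSL_2(\R)^\Sigma$. It is the central extension of $\Gamma$ by $\Z^\Sigma$ classified, up to sign, by these Chern classes. Hence
\[
H_2(\Gamma,\Z)\to\Z^\Sigma\to\widetilde\Gamma^{\rm ab}
\]
is exact. The last group is finitely generated and abelian, so it is residually finite. It therefore suffices that every subgroup of finite index in $\widetilde\Gamma$ contains $2\Pi$, where $\Pi=\pi_1(\SL_2(\R)^\Sigma)=2\Z^\Sigma$. This is Deligne's theorem \cite{De2}, whose argument we recall.

Complete the inverse image of $\SL_2(F)$ with respect to the subgroups of finite index in the inverse image of $\SL_2(\OF)$. By Serre's theorem the result is a central extension of $\SL_2(\mathbb A_{F,f})$ by the profinite closure $\overline\Pi$ of the image of $\Pi$. Let $\psi$ be a continuous character of $\overline\Pi$. Push out this extension by $\psi^{-1}$ and the universal cover by $\psi$. Together they form a central extension of $\SL_2(\mathbb A_F)$ which splits over $\SL_2(F)$. By Moore \cite{Mo}, such extensions by the circle form a group dual to $\mu(F)=\{\pm1\}$. Thus $\psi^2=1$ for all $\psi$, and $2\Pi$ dies in $\overline\Pi$.
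\end{proof}

\subsection{The Realisations}

For $u\in Y$ let $\tau(u)>0$ be the product of the $\tau(u_s)$. Logarithms of these numbers are taken real, and roots positive.

\begin{Prop}\label{real}
Normalise the sign of $\delta$ suitably, and let $k$ be a sufficiently large number field. Then $\delta$ respects Hodge structures and the action of $G_k$, both being trivial on $Y$. Moreover
\[
\widetilde\eta_\tau-\delta(\log\tau)\in F^0H^2_c(S,\C(1)),\qquad
\sigma\widetilde\eta_\tau-\widetilde\eta_\tau=\delta(\kappa_\tau(\sigma))\ \text{ in }H^2_c(S,\Q_l(1))
\]
for $\sigma\in G_k$, where $\kappa_\tau(\sigma)(u)=\big(\sigma(\tau(u)^{1/l^\nu})/\tau(u)^{1/l^\nu}\big)_\nu\in\Z_l(1)$.
\end{Prop}

\begin{proof}
We may pass to a finite cover and assume that $\Gamma$ is neat. Let $\widetilde S$ be a smooth projective toroidal compactification whose boundary $D$ has strict normal crossings. We use the following facts, for which see \cite[\S1]{DS}. Near the cusp $s$, the variety $\widetilde S$ is the quotient by $U_s$ of an open subset of a torus embedding. The group $H^1(D,\Q)=\Hom(Y,\Q)$ is the first cohomology of the dual complex. The bundle $L_\tau$ extends to a line bundle $\widetilde L_\tau$, defined over a number field, which has the frame $dz_\tau$ on that open subset. Choose $k$ containing all $\tau(F)$ such that $\widetilde S$, the $\widetilde L_\tau$ and all strata of $D$ are defined over $k$. This gives the assertion on $\delta$.

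Take a fine \v Cech cover of $\widetilde S(\C)$, and use the frames $dz_\tau$ on the members meeting $D$. Write the transition functions as $\exp f_{ij}$. If both members meet $D$, we can take for $f_{ij}$ a real constant $\log\tau(u_{ij})$, because $u^*dz_\tau=\tau(u)dz_\tau$. Put $z_{ij}=f_{ij}$ in that case and $z_{ij}=0$ otherwise. The coboundaries $\check df$ and $\check dz$ vanish near $D$ and represent $\widetilde\eta_\tau$ and $\delta(\log\tau)$. Their difference is the coboundary of the cochain $f-z$, which has values in $\mathcal O(-D)$. So its class lies in the kernel of $H^2_c(S,\C)\to H^2(\widetilde S,\mathcal O(-D))$. After the twist this kernel is $F^0$.

Let $n=l^\nu$. An $n$-th root $\mathcal M$ of $\widetilde L_\tau|_D$ trivialises along $D$ the gerbe of $n$-th roots of $\widetilde L_\tau$. It thus defines a class $c(\mathcal M)\in H^2(\widetilde S,D;\mu_n)$. As $\overline\Q^*$ is divisible, this class depends only on the isomorphism class of $\mathcal M$. We have
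\[
\sigma c(\mathcal M)=c(\sigma\mathcal M),\qquad c(\mathcal M\otimes\mathcal N)=c(\mathcal M)+\delta(\mathcal N)\quad\text{for }\mathcal N\in H^1(D,\mu_n).
\]
Let $\mathcal M$ be glued from trivial bundles on the components of $D$ by the constants $\tau(u)^{1/n}$. Then $c(\mathcal M)$ is represented by $\exp(\check df/n)$, so it is $\widetilde\eta_\tau$ modulo $n$. The bundle $\sigma\mathcal M$ is glued by the constants $\sigma(\tau(u)^{1/n})$. The last formula follows in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Consider the lattice
\[
E=\bigoplus_\tau\Lambda\widetilde\eta_\tau\oplus\delta\Hom(Y,\Lambda(1))\subset H^2_c(S,\Q(1)).
\]
The formulas of Proposition \ref{real} are the defining formulas \cite[10.1]{De1} for the realisations of the one-motive $[\Z^\Sigma\to\Hom(Y,\mathbb G_m)]$. This is the Cartier dual of $M_Y=[Y\to\mathbb G_m^\Sigma]$. Cup product therefore defines a map
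\[
\phi:H^{2r-2}(S,\Lambda(r))\to\Hom(E,\Lambda(1))\simeq T(M_Y)\otimes\Lambda,
\]
compatible with the Hodge structures and the Galois actions. Its kernel is given by \eqref{harder}. Its values on the products of Chern classes are given by \eqref{GB}, since these products vanish on $\partial S$.

By Poincar\'e duality the source of $\phi$ is the second term of the exact sequence
\[
H_2(\Gamma,\Lambda)\to H_2(S,\partial S;\Lambda)\to H_1(\partial S,\Lambda)\to H_1(\Gamma,\Lambda).
\]
The composite of $\phi$ with the projection to $Y\otimes\Lambda$ is induced by the boundary map, so its image is $X\otimes\Lambda$. Thus $\phi$ takes values in $T(M)\otimes\Lambda$. On $H_2(\Gamma,\Lambda)$ it is the map of Lemma \ref{prim}, so its image contains $4\Lambda(1)^\Sigma$. Hence the cokernel is killed by $4$.
\end{proof}

\section{The Eisenstein Component of a Surface}

From now on $r=2$, we assume \eqref{hyp}, and
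\[
S(\C)=\PGL_2(F)\backslash\big((\C-\R)^2\times\PGL_2(\mathbb A_{F,f})/\PGL_2(\widehat{\mathcal O}_F)\big).
\]
We write $\omega$ for $\alpha$ modulo $l$, and also for its Teichm\"uller lift. The ramification index of a place $v\mid l$ of $F$ is at most $2<l-1$. In particular $\omega$ is ramified at $v$.

Let $\mathrm{Cl}^+$ be the narrow class group; its order is prime to $l$. The components $\Gamma_j\backslash\mathfrak H^2$ of $S(\C)$ are indexed by $\mathrm{Cl}^+/2$. Each $\Gamma_j$ contains a group $\PSL(\OF\oplus\mathfrak a_j)$ as a normal subgroup, whose index is a power of $2$ independent of $j$. If $\PGL_2(F)$ has an element of order $n$, then $\cos(2\pi/n)\in F$. So by \eqref{hyp} there is no element of order $l$.

Put $\eta_\pm=\eta_1\pm\eta_2$. The Galois group permutes the $L_\tau$ as it permutes the embeddings \cite[\S1]{DS}. Hence it fixes $\eta_+$ and acts on $\eta_-$ by $\chi$. By \eqref{GB} and Siegel's formula $e(\PSL(\OF\oplus\mathfrak a))=2\zeta_F(-1)$, we have
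\begin{equation}\label{self}
\eta_\pm\cdot\eta_\pm\in\zeta_F(-1)\,\Z_l^* .
\end{equation}

\subsection{The Boundary}

\begin{Lem}\label{bdy}
The $\Z_l$-modules $H_c$ and $H$ are free and dual to each other, and $\T$ is self-adjoint for this duality. There is an exact sequence
\[
0\to\Z_l(1)\to H_c\to H\to\Z_l(-1)\to0 .
\]
The left term consists of the homomorphisms $Y\to\Z_l(1)$ that take the same value on $\varepsilon$ at every cusp.
\end{Lem}

\begin{proof}
By Serre's theorem, the abelianisation of $\SL(\OF\oplus\mathfrak a)$ is that of the profinite group $\prod_\p\SL_2(\mathcal O_\p)$. Its order involves only the primes $2$ and $3$. Hence $H_1(S,\Z_l)=0$. It follows that $H^1$ and $H^3_c$ vanish and that $H^2$ is torsion free. We obtain an exact sequence
\[
0\to H^1(\partial S,\Z_l)\to H^2_c(S,\Z_l)\to H^2(S,\Z_l)\to H^2(\partial S,\Z_l)\to0 .
\]
So $H^2_c$ is torsion free too, and the cup product is perfect. For $\PGL_2$ the correspondence $T_\p$ equals its transpose.

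The cusps are indexed by $\mathrm{Cl}^+$. We have $U_s=\varepsilon^\Z$, and $\mathfrak b_s$ is a fractional ideal. On $\partial S$ the operator $T_\p$ is the sum of two mutually transposed correspondences of degrees $1$ and $N\p$, which translate the cusps by $\p^{\pm1}$. Thus $H^1(\partial S,\Z_l)$ is the module of functions on $\mathrm{Cl}^+$. Its systems of eigenvalues are $\psi(\p)+N\p\,\psi(\p)^{-1}$, where $\psi$ runs through the characters of $\mathrm{Cl}^+$. Such a system belongs to $\m$ only if $\overline\psi\oplus\overline\psi^{-1}\omega\simeq1\oplus\omega$. As $\omega$ is ramified, this forces $\overline\psi=1$, and then $\psi=1$. So the $\m$-part is the line of constant functions. Galois acts on $H^1(\partial S)$ by permuting the cusps \cite[\S1]{DS}, hence trivially on this line.

The group $H^2(\partial S,\Z_l)\simeq H_1(\partial S,\Z_l)$ has torsion subgroup $\bigoplus_s\mathfrak b_s/(\varepsilon-1)\mathfrak b_s\otimes\Z_l$. Choose a totally positive prime element $\varpi\equiv-1\pmod l$, with conjugate $\varpi'$, and let $\p=(\varpi)$. The two correspondences are then $z\mapsto\varpi z$ and its transpose. They act on $\mathfrak b_s$ by $\varpi$ and by $N\p/\varpi=\varpi'$. Hence $T_\p-1-N\p$ acts on the torsion by
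\[
-(1-\varpi)(1-\varpi')\equiv-4\pmod l .
\]
So the torsion has no $\m$-part, and duality identifies the right term of the sequence.
\end{proof}

\subsection{Cusp Forms and the Kummer Module}\label{cusp}

Let $f$ run through the Hilbert cusp eigenforms of weight $(2,2)$, level one and trivial central character whose eigenvalues $a_\p(f)\in\overline\Q_l$ belong to $\m$. We use the following known results.
\begin{itemize}
\item There is an irreducible representation $\rho_f:G_F\to\mathrm{GL}_2(\overline\Q_l)$, unramified outside $l$, with determinant $\alpha$ and $\tr\rho_f(\mathrm{Frob}_\p)=a_\p(f)$. It is crystalline with Hodge-Tate weights $0,1$ above $l$ (\cite{Tay}, \cite{Sk}). Hence its stable lattices come from $l$-divisible groups at these places \cite{Ki}.
\item The $f$-eigenspace $H_f$ in $H_c\otimes\overline\Q_l$ has dimension four, and it has the same character as $\As(\rho_f)(-1)$ (\cite{HLR}, \cite{BL}).
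\end{itemize}

Define $\kappa:G_\Q\to\Z_l$ by $g(\varepsilon^{1/l^\nu})=\zeta_{l^\nu}^{\kappa(g)}\varepsilon^{\chi(g)/l^\nu}$, using positive roots. This defines $V_0$, with matrices $\rho_0=\left(\begin{smallmatrix}\alpha&\kappa\\0&\chi\end{smallmatrix}\right)$. Complex conjugation $\iota\in G_F$ has $\kappa(\iota)=0$. Since $\varepsilon$ is not an $l$-th power in $F$, the $G_F$-module $V_0/lV_0$ is non-split. We fix $g_0\in G_F$ with $\kappa(g_0)\in\Z_l^*$.

\begin{Lem}\label{eis}
We have $H_c\otimes\overline\Q_l=(H_c[I]\otimes\overline\Q_l)\oplus\bigoplus_fH_f$, and $\T$ is reduced with $\T/I=\Z_l$. The submodule $H_c[I]$ of classes killed by $I$ is an extension of $\Z_l\eta_+\oplus\Z_l\eta_-$ by $\Z_l(1)$, and is isomorphic to $\Z_l\oplus V_0$.
\end{Lem}

\begin{proof}
By \eqref{harder}, the non-cuspidal interior cohomology is spanned by the twists of $\eta_\pm$ by the characters $\psi$ of $\mathrm{Cl}^+/2$. Their eigenvalues are $\psi(\p)(1+N\p)$. As above, only $\psi=1$ belongs to $\m$. An element of $I$ induces a Galois equivariant map from $\Q_l\eta_+\oplus\Q_l\eta_-$ to $\Q_l(1)$, and such a map is zero. This proves the first sentence.

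By Lemma \ref{prim}, the classes $\eta_\pm$ span a direct summand of the $\Z_l$-module $H$. They lift to $H_c$, so $H_c[I]$ is an extension as stated. Its class lies in
\[
H^1(G_\Q,\Z_l(1)\oplus\Z_l(1)\chi)=H^1(G_F,\Z_l(1)).
\]
This group is torsion free, so the class can be computed with $\Q_l$-coefficients over any number field. By Proposition \ref{real}, its two components are the Kummer classes of $\varepsilon\varepsilon'=1$ and $\varepsilon/\varepsilon'=\varepsilon^2$. Finally, $2$ is a unit in $\Z_l$.
\end{proof}

\section{Deformations of the Kummer Module}

\subsection{Flat Modules and the Tame Kernel}

Call a finite $\Z_l[G_F]$-module \emph{flat} if it is unramified outside $l$ and comes from a finite flat group scheme at each $v\mid l$. Write $G_v$ for a decomposition group.

\begin{Lem}\label{flat}
(a) Let $P$ be flat with constituents among $1$ and $\omega$, and let $v\mid l$. There is a $G_v$-submodule $P^0$, on which inertia acts by $\alpha$, such that $P/P^0$ is unramified.

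(b) Let $A$ be a $\Z_l$-algebra of finite cardinality. The class of a flat $A$-linear extension of $A$ by $A(1)$ lies in $A\kappa$.
\end{Lem}

\begin{proof}
The ramification index is less than $l-1$. So by Raynaud \cite[3.3]{Ray} finite flat models are unique, and exact sequences extend to them. The connected part of the model of $P$ is therefore a successive extension of groups $\mu_l$. It is of multiplicative type, which gives (a).

In (b), the fibre over $1\in A$ extends at $v\mid l$ to a torsor under the multiplicative model of $A(1)$. Hence the class in $H^1(G_F,A(1))=F^*\otimes A$ has valuation zero at $v$. It has valuation zero at the other finite places because it is unramified there. As $l\nmid h$, it lies in $\OF^*\otimes A=\varepsilon\otimes A$.
\end{proof}

Let $\Sel\subset H^1(G_F,\Q_l/\Z_l(-1))$ be the group of classes that are unramified outside $l$ and trivial at all $v\mid l$.

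\begin{Lem}\label{K2}
The group $\Sel$ is dual to $\mathcal K$. We have $\zeta_F(-1)\in\Z_l$ and $\#\Sel=\#\,\Z_l/\zeta_F(-1)$. The nontrivial element of $\Gal(F/\Q)$ acts on $\Sel$ by $-1$.
\end{Lem}

\begin{proof}
For $v\mid l$, local duality and $\omega|_{G_v}\neq1$ give $H^2(G_v,\Z_l(2))=0$. So by Poitou-Tate duality $\Sel$ is dual to $H^2(\OF[1/l],\Z_l(2))$. This group is $\mathcal K$ by Tate \cite{Ta}. The odd part of the Birch-Tate conjecture \cite{W} says that $\#K_2(\OF)=w_2(F)\zeta_F(-1)$ up to a power of $2$. Here $w_2(F)$ is $120$ for $\Q(\sqrt5)$ and divides $48$ otherwise, so it is prime to $l$. Finally, the norm of $\Gal(F/\Q)$ on $K_2(\OF)$ factors through the transfer to $K_2(\Z)=\Z/2$.
\end{proof}

\subsection{The Deformation Ring}

The $G_F$-module $V_0/lV_0$ is flat and has only scalar endomorphisms. So its flat deformations with determinant $\alpha$ have a universal ring $R$, which is complete, local and noetherian \cite{Ram}. The module $V_0$ defines a homomorphism $R\to\Z_l$, with kernel $J$ say.

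Choose a basis $x,y$ of the universal module $V$, and write $gx=a(g)x+c(g)y$ and $gy=b(g)x+d(g)y$. We can arrange that $\rho=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies
\[
\rho\equiv\rho_0\pmod J,\qquad\rho(\iota)=\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right),\qquad b(g_0)=\kappa(g_0).
\]

\begin{Lem}\label{gen}
The ideal $J$ is generated by the $c(g)$, and $R$ is topologically generated by the traces of $\rho$.
\end{Lem}

\begin{proof}
Let $A$ be a finite quotient of $R$ in which all $c(g)$ vanish. Over $A$ the entry $d$ is a character of $l$-power order. By Lemma \ref{flat}(a) it is everywhere unramified. So $d=1$ and $a=\alpha$. By Lemma \ref{flat}(b), $b=t\kappa+t'(\alpha-1)$ with $t,t'\in A$. Evaluating at $\iota$ gives $t'=0$, and evaluating at $g_0$ gives $t=1$. Thus $\rho=\rho_0$ over $A$, and by universality $J$ maps to zero in $A$. This proves the first assertion.

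The elements $d(g)=\frac12(\tr\rho(g)+\tr\rho(\iota g))$ and $c(g)\kappa(g_0)=d(gg_0)-d(g)d(g_0)$ are polynomials in traces. As $R=\Z_l+J$, the second assertion follows.
\end{proof}

\begin{Lem}\label{tan}
The map $\gamma=\alpha^{-1}c \bmod J^2$ is a cocycle with values in $(J/J^2)(-1)$. Sending $\varphi$ to the class of $\varphi\circ\gamma$ defines an injection $\Hom(J/J^2,\Q_l/\Z_l)\to\Sel$.
\end{Lem}

\begin{proof}
The cocycle relation follows from $c(gg')=c(g)a(g')+d(g)c(g')$.

Let $v\mid l$, and choose $g_v$ in the inertia group with $\omega(g_v)\neq1$. Apply Lemma \ref{flat}(a) to the finite quotients of $V$. It shows that $(g_v-\alpha(g_v))(g_v-1)=0$, and that $(g_v-1)V$ is a $G_v$-stable direct summand. Modulo $J$ this summand is $\Z_lx$. So it is generated by $x+ty$ with $t\in J$. Stability means $c+td=t(a+tb)$ on $G_v$. Hence $\gamma=t(1-\alpha^{-1})$ on $G_v$, which is a coboundary. So the class of $\varphi\circ\gamma$ lies in $\Sel$.

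If $\varphi\circ\gamma$ is a coboundary, it is zero, because it vanishes at $\iota$ and $\alpha(\iota)=-1$. By Lemma \ref{gen} the values of $\gamma$ generate $J/J^2$, so $\varphi=0$.
\end{proof}

\begin{Prop}\label{ext}
The representation $\rho$ extends to $G_\Q$, with determinant $\alpha\chi$ and with reduction $\rho_0$ modulo $J$.
\end{Prop}

\begin{proof}
Let $\theta\in G_\Q-G_F$, and put $\rho'(g)=\rho_0(\theta)^{-1}\rho(\theta g\theta^{-1})\rho_0(\theta)$. This is a flat deformation with determinant $\alpha$, congruent to $\rho_0$ modulo $J$. So there is an endomorphism $\Theta$ of $R$, preserving $J$, such that $\rho'$ is conjugate to $\Theta\circ\rho$. The centraliser of $\rho_0|_{G_F}$ is scalar, so we may conjugate by a matrix congruent to $1$ modulo $J$. As $\Theta^2$ fixes all traces, $\Theta^2=1$.

Comparing lower left entries, we see that $\Theta\circ\gamma$ is cohomologous to
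\[
g\mapsto-\alpha(\theta)\gamma(\theta g\theta^{-1})=-(\theta^{-1}\cdot\gamma)(g).
\]
The minus sign is $\chi(\theta)$. By Lemma \ref{K2}, the cocycles $\varphi\circ\Theta\circ\gamma$ and $\varphi\circ\gamma$ therefore have the same class for every $\varphi$. By Lemma \ref{tan}, $\Theta$ is the identity on $J/J^2$, hence on every $J^n/J^{n+1}$. Since $\Theta^2=1$ and $l$ is odd, $\Theta=1$.

So there is a matrix $B\equiv\rho_0(\theta)\pmod J$ with $\rho(\theta g\theta^{-1})=B\rho(g)B^{-1}$. The matrix $B^{-2}\rho(\theta^2)$ centralises $\rho$, hence is a scalar in $1+J$. After multiplying $B$ by its square root in $1+J$, we may set $\rho(\theta)=B$. Then $\alpha^{-1}\det\rho$ is a character of $\Gal(F/\Q)$ congruent to $\chi$, so it equals $\chi$.
\end{proof}

For a representation of $G_\Q$, the tensor induction of its restriction to $G_F$ is $\Sym^2\oplus(\wedge^2\otimes\chi)$. Hence
\[
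W=R\oplus\Sym^2V(-1),
\]
with trivial action on the first summand. On the second one, $g\in G_\Q$ acts by
\begin{equation}\label{sym}
\begin{aligned}
g(x^2)&=\alpha^{-1}\,(a^2x^2+2ac\,xy+c^2y^2),\\
g(xy)&=\alpha^{-1}\,(ab\,x^2+(ad+bc)\,xy+cd\,y^2),\\
g(y^2)&=\alpha^{-1}\,(b^2x^2+2bd\,xy+d^2y^2).
\end{aligned}
\end{equation}
The entries $a(g)$ and $d(g)$ are units, $b(g_0)$ is a unit, and the $c(g)$ generate $J$.

\section{The Integral $l$-adic Realisation}

\subsection{Freeness over the Hecke Algebra}

\begin{Lem}\label{surj}
There is a surjection $R\to\T$ that sends $\tr\rho(\mathrm{Frob}_\p)$ to $T_\p$ and $J$ onto $I$.
\end{Lem}

\begin{proof}
Each $\rho_f$ is irreducible, with residual constituents $\omega$ and $1$. By Ribet's lemma \cite[2.1]{Ri}, it has a lattice whose reduction is a non-split extension of $1$ by $\omega$. This reduction is flat. By Lemma \ref{flat}(b), it is obtained from $V_0/lV_0$ by extension of scalars. So $\rho_f$ comes from a homomorphism $R\to\overline\Q_l$. Together with $R\to\Z_l$, these give a map $R\to\Z_l\times\prod_f\overline\Q_l$. By Lemma \ref{gen} and Chebotarev's theorem, its image is generated by the tuples $(1+N\p,(a_\p(f))_f)$. By Lemma \ref{eis}, this image is $\T$.
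\end{proof}

Let $\Omega$ be the maximal pro-$l$ extension of $F(\mu_l)$. All residual constituents of $V$, $H_c$ and $H$ are characters of $\Delta=\Gal(F(\mu_l)/\Q)$. So $G_\Q$ acts on these modules through $\Gal(\Omega/\Q)$. The order of $\Delta$ is prime to $l$. By the Schur-Zassenhaus theorem we may view $\Delta$ as a subgroup of $\Gal(\Omega/\Q)$ containing $\iota$. As $\Delta$ is abelian, it acts on $x$ by $\omega$ and on $y$ by $\chi$.

It follows that $\Delta$ acts on the first summand of $W$ and on $x^2,xy,y^2$ by the characters $1,\omega,\chi,\omega^{-1}$. These are distinct, since $l\geq5$. Writing $N=H_c$, we get a decomposition into $\T$-modules
\[
N=N_1\oplus N_\omega\oplus N_\chi\oplus N_{\omega^{-1}} .
\]
Each $H_f$ contains each of the four characters once, and $N[I]$ contains each of the first three once. So $N_1$ and $N_\chi$ become free of rank one over $\T_\Q=\T\otimes\Q$.

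We use Diamond's criterion \cite[Theorem 2.4]{Di} in the following form. Let $P$ be a faithful $\T$-module, free over $\Z_l$ and of the same rank as $\T$, with $P[I]$ of rank one. Suppose that
\[
\Psi(P)=P/(P[I]+P[\Ann I])
\]
is finite of order at least $\#J/J^2$. Then the two orders are equal, $R=\T$ is a complete intersection, and $P$ is free over $\T$.

\begin{Prop}\label{free}
The ring $R=\T$ is a complete intersection, and $N_1$ and $N_\chi$ are free of rank one over it. The injection in Lemma \ref{tan} is bijective, and
\begin{equation}\label{cong}
\T/(I+\Ann I)=\Z_l/\zeta_F(-1).
\end{equation}
\end{Prop}

\begin{proof}
Let $P=N_1$ or $P=N_\chi$. By Lemma \ref{bdy}, $P$ maps isomorphically onto the corresponding eigenspace of $H$. As $\chi^2=1$, the cup product is a unimodular form on $P$. By Lemma \ref{eis}, $P[I]=\Z_l\eta$, where $\eta=\eta_+$ or $\eta=\eta_-$ respectively. In particular $\eta$ is a primitive vector, so pairing with it is a surjection $P\to\Z_l$. The kernel is the cuspidal part $P[\Ann I]$. By \eqref{self},
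\[
\Psi(P)\simeq\Z_l/(\eta\cdot\eta)=\Z_l/\zeta_F(-1).
\]
By Lemmas \ref{K2} and \ref{tan}, the order of this group is at least $\#J/J^2$. Diamond's criterion now gives everything, formula \eqref{cong} being the equality $\Psi(\T)\simeq\Psi(P)$.
\end{proof}

\subsection{Identification of the Lattice}

By \eqref{sym}, taking the coefficient of $y^2$ modulo $I$ is an equivariant surjection $W\to\Z_l(-1)$. Its kernel is
\[
W'=\T\oplus Q,\qquad Q=\T x^2\oplus\T\,xy\oplus Iy^2 .
\]
The submodule $\Ann(I)\,x^2$ is isomorphic to $\Z_l(1)$. These are the quotient and the submodule meant in Theorem \ref{T2}. Using the projectors of $\Delta$, we also see from \eqref{sym} that $Q$ is generated by $xy$ as a $\T[G_\Q]$-module.

\begin{Lem}\label{rat}
The $\T_\Q[G_\Q]$-modules $N\otimes\Q$ and $W'\otimes\Q$ are isomorphic.
\end{Lem}

\begin{proof}
The algebra $\T_\Q$ is a product of fields. So we may check this at each homomorphism $\T\to\overline\Q_l$. At the Eisenstein homomorphism, $Q$ becomes the span of $x^2$ and $xy$, which is $V_0\otimes\overline\Q_l$. This agrees with Lemma \ref{eis}.

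At $f$, both sides have the character of $\overline\Q_l\oplus\Sym^2V_f(-1)$, where $V_f$ is the specialisation of $V$. If $\Sym^2V_f$ were reducible, then $V_f\simeq V_f\otimes\psi$ for a quadratic character $\psi\ne1$. This character would interchange the residual constituents $\omega$ and $\chi$, which is impossible since $\omega^2\neq1$. So $H_f$ has exactly two constituents, of dimensions one and three.

The cup product is a non-degenerate invariant form on $H_f$. An irreducible subrepresentation $Z$ cannot be isotropic, for then $H_f/Z^\perp$ would be a second constituent of the same dimension. So $H_f=Z\oplus Z^\perp$ is semisimple, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In view of Propositions \ref{ext} and \ref{free}, only the cohomology remains to be identified. By Lemma \ref{rat}, $N$ is the direct sum of the Galois modules $N_1$ and $N'=N_\omega\oplus N_\chi\oplus N_{\omega^{-1}}$. The action on $N_1\simeq\T$ is trivial. Identify $N'\otimes\Q$ with $Q\otimes\Q$. Since $N_\chi$ is free, we can multiply this identification by a unit of $\T_\Q$ so that
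\[
N'=\mathfrak A\,x^2\oplus\T\,xy\oplus\mathfrak B\,y^2,\qquad\mathfrak A\subset\T_\Q,\quad\mathfrak B\subset I\otimes\Q .
\]
As $xy$ generates $Q$, we have $Q\subset N'$. We prove the opposite inclusion. Note that $\T\cap(I\otimes\Q)=I$.

Let $t\in\mathfrak B$. By \eqref{sym}, the coefficient of $xy$ in $g_0(ty^2)$ is a unit multiple of $t$. So $t\in\T$, and hence $\mathfrak B=I$.

Next we use the Kummer class. By Lemma \ref{eis}, $N'[I]\simeq V_0$. As $V_0/lV_0$ is non-split, this Galois module is generated by its $\chi$-eigenspace, which lies in $\T\,xy$. So $N'[I]\subset Q$, that is,
\begin{equation}\label{key}
\mathfrak A[I]\subset\T .
\end{equation}

Now let $t\in\mathfrak A$. The coefficients of $xy$ in the elements $g(tx^2)$ show that $tI\subset\T$. Hence $tI\subset I$. The complete intersection $\T$ is Gorenstein, so $\T\simeq\Hom(\T,\Z_l)$. Therefore
\[
I=\T[\Ann I]\simeq\Hom(\T/\Ann I,\Z_l).
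\]
Dualising, we see that every $\T$-endomorphism of $I$ is multiplication by an element of $\T$. So there is $t'\in\T$ with $(t-t')I=0$. By \eqref{key}, $t-t'\in\T$. Thus $\mathfrak A=\T$, and we have proved $H_c\simeq W'$.

The determinant of $V$ induces a perfect invariant $\T$-bilinear form on $W$, in which $x^2$ is dual to $y^2$. Composing with a generator of $\Hom(\T,\Z_l)$, we get a perfect form over $\Z_l$. The orthogonal complement of $W'$ is $\Ann(I)\,x^2$, and $W/W'$ is torsion free. So Lemma \ref{bdy} gives
\[
H\simeq\Hom(W',\Z_l)\simeq W/\Ann(I)\,x^2 .
\]

Finally, $H_c\to H$ is an isomorphism on the eigenspaces of $1$ and $\chi$. So it multiplies each of them by a unit of $\T$. Rescaling the two summands of $H$, we make both units equal to $1$. These eigenspaces generate $W'$, so the map is then induced by the identity of $W$.
\end{proof}

\section{The Eisenstein Quotients}

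\begin{proof}[Proof of Theorem \ref{T3}]
By Proposition \ref{free} and Lemma \ref{K2}, the group $I/I^2$ is dual to $\Sel$, hence isomorphic to $\mathcal K$, and $\gamma$ has the stated universal property.

We have $H/IH=W/(IW+\Ann(I)\,x^2)$ and $W/IW=\Z_l\oplus\Sym^2V_0(-1)$. By \eqref{cong}, the image of $\Ann(I)\,x^2$ in $W/IW$ is $\zeta_F(-1)\Z_l\,x^2$. This gives the first formula.

Similarly $H_c/IH_c=\Z_l\oplus Q/IQ$, and
\[
Q/IQ=\Z_l\,x^2\oplus\Z_l\,xy\oplus(I/I^2)\,y^2 .
\]
By \eqref{sym}, $G_\Q$ acts on the first summand by $\alpha$, on the last one by $\alpha^{-1}$, and on the quotient by their sum through $\chi$. The class of this extension is determined by its restriction to $G_F$. For $g\in G_F$, formula \eqref{sym} reads
\[
g(xy)=xy+\kappa(g)\,x^2+\gamma(g)\,y^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
(1) By Proposition \ref{ext}, each $\rho_f$ extends to $G_\Q$. So $f$ is invariant under $\Gal(F/\Q)$, and is a base change by \cite{La}. Cusp forms occur if and only if $\Ann I\neq\T$. By \eqref{cong} this means $l\mid\zeta_F(-1)$.

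(2) Since $W$ is free and $I\cap\Ann I=0$, we have $H[I]=\Ann(I)W/\Ann(I)\,x^2$. By \eqref{cong}, its image in $W/W'=\Z_l(-1)$ is $\zeta_F(-1)\Z_l(-1)$.

(3) The class of $C$ in $H^2(S\times\overline\Q,\Z_l(1))$ has a finite Galois orbit. So it is orthogonal to $\delta\Hom(Y,\Z_l(1))$. Hence $\deg_1C-\deg_2C$ is the product of its $\m$-component with the lift of $\eta_-$ in $N_\chi$.

The representations $\Sym^2V_f(-1)$ and $\Q_l(-1)$ are irreducible and have non-zero Hodge-Tate weights. So they contain no non-zero vector with finite orbit. The $\m$-component of the class of $C$ therefore lies in $N_1\oplus\Z_l\eta_-\subset H$. As $N_1$ is orthogonal to $\eta_-$, the congruence follows from \eqref{self}.
\end{proof}

\begin{Rmk}\label{scope}
The condition $l\nmid h$ cannot be dropped from Theorem \ref{T2}. Suppose that $l\mid h$ and that the rest of \eqref{hyp} holds. In the proof of Lemma \ref{bdy}, every character $\psi$ of $l$-power order then belongs to $\m$. So the kernel of $H_c\to H$ has rank greater than one.

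If in addition $l\nmid\zeta_F(-1)$, the module $H$ is nevertheless determined. Indeed, a cusp form belonging to $\m$ would give, by Ribet's lemma, a non-split flat extension of $\omega$ by $1$. By Lemma \ref{flat}(a) it splits above $l$, so it gives a non-zero element of $\Sel$. This contradicts Lemma \ref{K2}. Neither of these two statements uses $l\nmid h$, and nor does the proof that $H$ is torsion free. So $H$ is described completely by Theorem \ref{T1}, applied to the components of $S$.

For surfaces of full level, we thus leave $H$ undetermined only for $l=2,3$, for $l=5$ over $\Q(\sqrt5)$, and for the primes dividing both $h$ and $\zeta_F(-1)$. The last case does not occur in the setting of \cite{Cas}. For other levels and for $r>2$, we make no claim about the Galois action on the kernel of $\phi$.
\end{Rmk}

\end{document}
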